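\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of scattering for NLS]
{A short proof of energy scattering\\ for the NLS with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cassano and D'Ancona on $H^1$
scattering for the defocusing equation
\begin{equation*}
  i\partial_t u-Lu+f(u)=0,\qquad
  Lv=\nabla^b\cdot(a(x)\nabla^b v)-c(x)v,\qquad \nabla^b=\nabla+ib(x),
\end{equation*}
in dimension $n\ge3$, for all powers $1+\frac4n<\gamma<1+\frac4{n-2}$.
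Both forms of the theorem are covered: outside a starshaped obstacle,
conditionally on Strichartz estimates, and on $\R^n$, unconditionally.
In place of the interaction Morawetz estimate we use a truncated
pseudoconformal energy, which is almost decreasing. It is applied once to
the nonlinear flow and once to the linear flow. The argument is the same
in all dimensions and needs a single Strichartz estimate, without
derivatives, so that heat kernel bounds are not needed either.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge3$ and let $\Omega=\R^n\setminus\omega$ be a $C^1$ domain, where
the obstacle $\omega$ is compact and may be empty. This paper concerns the
long time behaviour of finite energy solutions to
\begin{equation}\label{eq:main}
  i\partial_tu-Lu+f(u)=0,\qquad u(0,x)=u_0(x),
\end{equation}
where $L$ is the Dirichlet realization on $\Omega$ of
\begin{equation}\label{eq:L}
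  Lv=\nabla^b\cdot(a(x)\nabla^bv)-c(x)v,\qquad \nabla^b=\nabla+ib(x).
\end{equation}
The symmetric matrix $a$, the vector $b$ and the scalar $c$ are real.

Cassano and D'Ancona \cite[Theorems 1.7 and 1.8]{CD} established the
existence and completeness of wave operators in $H^1_0(\Omega)$ when $L$
is a small long range perturbation of $\Delta$ plus a large, essentially
repulsive potential. Their proof passes through smoothing estimates in
Morrey--Campanato norms, an interaction Morawetz estimate, gaussian bounds
for $e^{tL}$, and the $L^p$ equivalence of the powers of $-L$ and
$-\Delta$. The cases $n=3$ and $n\ge4$ are handled separately.

We prove the same theorems, under somewhat weaker assumptions, in three steps:
\begin{enumerate}
  \item a modulated energy is almost decreasing, and hence at suitable
  large times $T$ the solution is outgoing in the ball $|x|\le RT$;
  \item by the same monotonicity, the \emph{linear} evolution of this
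  outgoing part is small in $L^{\gamma+1}$ for all $t\ge T$;
  \item the rest of $u(T)$ has mass $O(1/R)$, so that a continuity
  argument at the $L^2$ level gives scattering.
\end{enumerate}
The model is $L=\Delta$. There `outgoing' means that
$(\nabla+\frac{ix}{2t})u$ is small in $L^2$, and step (2) expresses the
conservation of $t\|(\nabla+\frac{ix}{2t})w\|_{L^2}$ for free solutions $w$.

For constant coefficients, energy scattering is due to Ginibre and Velo
\cite{GV85} for $n\ge3$ and to Nakanishi \cite{Na} for $n\le2$. Shorter
proofs came with the interaction Morawetz estimates \cite{CKSTT,PV,Vi}.
These estimates are also the basis of \cite{CD} and of recent work on
potentials and on damped equations with variable coefficients
\cite{SS,LS,FMSWZ}.

The ingredients of our argument have well known ancestors. The modulated
energy is a truncation of the pseudoconformal energy of \cite{GV79}, and it
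is differentiated as in the modulated energy method of \cite{Br}. For
$L=\Delta$, step (1) is essentially the time dependent Morawetz estimate of
\cite{Na}, a nonlinear relative of the propagation estimate of Graf
\cite{Gr}. The bound on the mass in step (3) is from \cite{GV85}. Deducing
scattering from the linear evolution at one good time is the scheme of
\cite{Tao,DM}, where the smallness comes from the dispersive estimate, which
is not available here. We construct solutions by truncation as in
\cite[Chapter 3]{Ca}, and we pass from $L^2$ to $H^1$ convergence by means
of the energy, as is done for data in weighted spaces in \cite{BGTV,FGLV}.
What we have not found in the literature is step (2) and its combination
with (1) and (3).

We now state the assumptions and the results in detail.

\subsection{The operator \texorpdfstring{$L$}{L} and the nonlinearity}

A prime on a function of $x$ denotes its (weak) derivatives in $x$. We write
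$\bra x=(1+|x|^2)^{1/2}$ and $c_-=\max\{-c,0\}$. On $\Omega\setminus\{0\}$ we
require the scale invariant smallness conditions
\begin{equation}\label{eq:small}
  |a-I|+|x|(|a'|+|b|)+|x|^2(|a''|+|b'|+c_-)\le\epsilon,
  \qquad |x|^2\,ax\cdot\nabla c\le\epsilon,
\end{equation}
and, for some $\delta\in(0,\frac12]$ and some $C_0$ of any size, the decay condition
\begin{equation}\label{eq:decay}
  \bra x(|a'|+|x||a''|)+|x|^2|c|+|x|^3|c'|\le C_0\bra x^{-\delta}.
\end{equation}
The obstacle is starshaped in the sense that, if $\vec\nu$ is the normal
pointing out of $\Omega$,
\begin{equation}\label{eq:star}
  a(x)x\cdot\vec\nu(x)\le0\quad\text{on }\partial\Omega.
\end{equation}
For small $\epsilon$ the operator $L$ is selfadjoint and nonpositive, with
form domain $H^1_0(\Omega)$ (see Section \ref{sec:not}).

The nonlinearity is gauge invariant, defocusing and repulsive. This means
that, with $F(z)=\int_0^{|z|}f(s)\,ds$,
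\begin{equation}\label{eq:f1}
  f(\R)\subseteq\R,\qquad f(e^{i\theta}z)=e^{i\theta}f(z),\qquad
  F\ge0,\qquad G(z):=f(z)\bar z-2F(z)\ge0.
\end{equation}
In the scattering theorems we also assume
\begin{equation}\label{eq:f2}
  f(0)=0,\qquad |f(z)-f(w)|\lesssim(|z|+|w|)^{\gamma-1}|z-w|,\qquad
  \textstyle 1+\frac4n<\gamma<1+\frac4{n-2}.
\end{equation}
The choice $f\equiv0$ is allowed.

\subsection{The modulated energy estimate}

We say that $u$ is a \emph{regular solution} if it belongs to
$C^1(\R;L^2)\cap C(\R;D(L))$ and solves \eqref{eq:main} for a globally
Lipschitz $f$ satisfying \eqref{eq:f1}.

\begin{theorem}[Modulated energy]\label{the:1}
Assume \eqref{eq:small}--\eqref{eq:star} with $\epsilon\le\epsilon(n)$.
There exist $T_0\ge2$ and, for each $R\ge1$, a bounded real vector field
$\beta$ on $[T_0,\infty)\times\Omega$ with the following property. Let
$D=\nabla^b+i\beta(t,x)$. Then every regular solution with
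$\sup_t\|u(t)\|_{H^1}\le M$ satisfies, for $t\ge T\ge T_0$,
\begin{equation}\label{eq:mod}
\begin{split}
  \|Du(t)\|_{L^2}^2+\int_T^t&\int_{\Omega\cap\{|x|\le Rs\}}|Du|^2\,dx\,\frac{ds}s\\
  &\le C\Big(\|Du(T)\|_{L^2}^2+\int_\Omega F(u(T))\,dx\Big)+C_RM^2T^{-\delta}.
\end{split}
\end{equation}
The field $\beta$ and the constants $T_0,C,C_R$ do not depend on $f$ or $u$.
\end{theorem}

\subsection{Global existence and scattering}

Throughout the paper we set
\begin{equation*}
  r=\gamma+1,\qquad p=\frac{4r}{n(r-2)},\qquad 2^*=\frac{2n}{n-2}.
\end{equation*}
Then $\frac2p+\frac nr=\frac n2$, and the range of $\gamma$ in \eqref{eq:f2}
gives $2<p<r<2^*$. The only dispersive information we need is
\begin{equation}\label{eq:S}
  \|e^{itL}v\|_{L^p(\R;L^r(\Omega))}\lesssim\|v\|_{L^2(\Omega)}.
  \tag{$\mathrm{S}_0$}
\end{equation}

\begin{theorem}[Scattering on $\Omega$]\label{the:2}
Let $n\ge3$. Assume \eqref{eq:small}--\eqref{eq:f2} with
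$\epsilon\le\epsilon(n)$, and assume \eqref{eq:S}. Then for each
$u_0\in H^1_0(\Omega)$ problem \eqref{eq:main} has a unique solution
$u\in C(\R;H^1_0(\Omega))$, and this solution is bounded in $H^1$. Moreover:
\begin{enumerate}[label=(\roman*)]
  \item (Wave operators) each $u_+\in H^1_0(\Omega)$ determines exactly one
  $u_0\in H^1_0(\Omega)$ for which
  \begin{equation}\label{eq:scat}
    \lim_{t\to+\infty}\|u(t)-e^{-itL}u_+\|_{H^1}=0;
  \end{equation}
  \item (Completeness) each $u_0\in H^1_0(\Omega)$ determines exactly one
  $u_+\in H^1_0(\Omega)$ for which \eqref{eq:scat} holds.
\end{enumerate}
The same is true for $t\to-\infty$.
\end{theorem}

\begin{theorem}[Scattering on $\R^n$]\label{the:3}
Let $n\ge3$ and $\Omega=\R^n$. Assume \eqref{eq:small}, \eqref{eq:decay},
\eqref{eq:f1}, \eqref{eq:f2} and
\begin{gather}
  |a-I|+\bra x(|a'|+|b|)+\bra x^2(|a''|+|b'|)\le\epsilon\bra x^{-\delta},
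  \label{eq:ab}\\
  |x|\,ax\cdot\nabla c\le\epsilon\bra x^{-1-\delta},\qquad c\in L^{n/2}(\R^n),
  \label{eq:c}
\end{gather}
with $\epsilon\le\epsilon(n,\delta)$. Then \eqref{eq:S} holds, and so do all
the conclusions of Theorem \ref{the:2}.
\end{theorem}

\begin{remark}\label{rem:compare}
Theorems \ref{the:2} and \ref{the:3} contain Theorems 1.7 and 1.8 of \cite{CD}.
Indeed, in every dimension $n\ge3$ the hypotheses of either of those theorems
give, up to a fixed multiple of $\epsilon$,
\begin{gather*}
  |a-I|+|x||b|+|x|^2(|b'|+c_-)\le\epsilon,\qquad
  |a'|+|x||a''|\le\epsilon\bra x^{-1-\delta},\\
  |x|\,ax\cdot\nabla c\le\epsilon\bra x^{-1-\delta},\qquad
  |x||c|+|x|^2|c'|\le C\bra x^{-1-\delta}.
\end{gather*}
These bounds persist when $\delta$ is decreased, and they imply
\eqref{eq:small}, \eqref{eq:decay} and \eqref{eq:c}. Condition \eqref{eq:ab}
is among the hypotheses of \cite[Theorem 1.8]{CD}, and \eqref{eq:S} is one
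of the estimates in Assumption (S) of that paper. We need no bound on $a'''$
and no Strichartz estimate for $\nabla e^{itL}$. The Morrey--Campanato and
bilinear estimates of \cite{CD}, which have an interest of their own, are
neither used nor reproved here.
\end{remark}

Only standard tools enter the proofs of Theorems \ref{the:1} and \ref{the:2}.
For Theorem \ref{the:3} we rely, as \cite{CD} does, on the Strichartz
estimates of Tataru \cite{Ta} for small perturbations of $\Delta$.

\section{Notations and elementary inequalities}\label{sec:not}

Integrals without a domain are over $\Omega$. We write $(v,w)=\int v\bar w$
and $\|\cdot\|_s=\|\cdot\|_{L^s(\Omega)}$, and the dot product is bilinear.
Functions in $H^1_0=H^1_0(\Omega)$ are extended by zero. We fix
$\chi\in C_c^\infty(\{|x|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for
$|x|\le1$. Constants denoted by $C_n$ depend only on $n$.

Let $\beta$ be any bounded real vector field, $D=\nabla^b+i\beta$ and
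$v\in H^1_0$. Since $\Re(\bar vDv)=\Re(\bar v\nabla v)$, we have the
diamagnetic inequality $|\nabla|v||\le|Dv|$. The Sobolev and Hardy
inequalities, applied to $|v|$, give
\begin{equation}\label{eq:hardy}
  \|v\|_{2^*}+\||x|^{-1}v\|_2\le C_n\|Dv\|_2.
\end{equation}
Likewise, Hardy's inequality in $H^1$ of the unit ball and a rescaling give
\begin{equation}\label{eq:hardyloc}
  \int_{|x|\le\rho}\frac{|v|^2}{|x|^2}\le
  C_n\int_{|x|\le\rho}\big(|Dv|^2+\rho^{-2}|v|^2\big).
\end{equation}
We have $-\epsilon\le|x|^2c\le C_0$. For small $\epsilon$ it follows from
\eqref{eq:hardy} that
\begin{equation}\label{eq:coer}
  \int aDv\cdot\overline{Dv}+c|v|^2\simeq\|Dv\|_2^2,
\end{equation}
uniformly in $\beta$. Let $q(v)$ be the left hand side for $\beta=0$. As
$|x||b|\le\epsilon$, we have $q(v)\simeq\|\nabla v\|_2^2$. Thus $q$ is a closed
form on $H^1_0$, and $H=-L\ge0$ is by definition the associated operator.
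The group $e^{itH}$ preserves $q$ and the $L^2$ norm. Equation
\eqref{eq:main} and its energy are
\begin{equation*}
  u_t=i(Hu+f(u)),\qquad E(u)=\tfrac12q(u)+\int F(u).
\end{equation*}

We denote the current by $j=\Im(\bar u\nabla^bu)$. If $u$ is a regular
solution, then $\frac d{dt}E(u)=\Re(Hu+f(u),u_t)=0$. Moreover, for a real,
bounded, Lipschitz function $\varphi(x)$,
\begin{equation}\label{eq:mass}
  \frac d{dt}\int\varphi|u|^2=-2\Im(Hu,\varphi u)=-2\int a\nabla\varphi\cdot j.
\end{equation}
In particular $\|u(t)\|_2$ is constant.

\section{Virial inequality}\label{sec:virial}

A real vector field $X\in W^{2,\infty}(\Omega)$ will be called
\emph{admissible} if $|X(x)|\lesssim|x|$ and $X\cdot\vec\nu\le0$ on
$\partial\Omega$. With $X'=[\partial_\ell X_k]_{k,\ell}$ and
$db=[\partial_kb_\ell-\partial_\ell b_k]_{k,\ell}$, we put
\begin{equation*}
  \Lambda=X\cdot\nabla^b+\tfrac12\dv X,\qquad
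  S=X'a+a(X')^{\top}-(X\cdot\nabla)a,
\end{equation*}
and
\begin{equation}\label{eq:V}
\begin{split}
  \mathcal V_X(v)=\int\Big[&-S\nabla^bv\cdot\overline{\nabla^bv}
  -a\nabla(\dv X)\cdot\Re(\bar v\nabla^bv)\\
  &-2a(db\,X)\cdot\Im(\bar v\nabla^bv)+(X\cdot\nabla c)|v|^2\Big].
\end{split}
\end{equation}
The matrix $S$ is symmetric, and $\Lambda$ is skew symmetric on $H^1_0$.

We obtain the usual Rellich inequality from a one sided variation of the
domain; compare \cite{Wa,RS}. In this way we need neither $H^2$ regularity
nor a trace of $\nabla v$ on $\partial\Omega$.

\begin{lemma}\label{lem:rellich}
If $X$ is admissible and $v\in D(H)$, then
$-2\Re(Hv,\Lambda v)\le\mathcal V_X(v)$.
\end{lemma}

\begin{proof}
Extend $X$ to a field in $W^{2,\infty}(\R^n)$ and let $\Phi_s$ be its flow.
A closed set is forward invariant under a Lipschitz field which lies in its
tangent cone at every point (Nagumo's theorem, see \cite{Bz}). Hence
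$\Phi_s(\overline\Omega)\subseteq\overline\Omega$ for $s\ge0$. Since $\Phi_s$
is a diffeomorphism, also $\Phi_s(\Omega)\subseteq\Omega$.

Write $\Lambda=X\cdot\nabla+\mu$, where $\mu=\frac12\dv X+ib\cdot X$ is bounded
and $|\nabla\mu|\lesssim1+|x|^{-1}$. For $0\le s\le1$ let
\begin{equation*}
  v_s=(e^{-s\mu}v)\circ\Phi_{-s}.
\end{equation*}
By Hardy's inequality and the invariance of $\Omega$ we have $v_s\in H^1_0$.
Also, $(v_s-v)/s\to-\Lambda v$ in $L^2$ as $s\downarrow0$. Since $q\ge0$,
\begin{equation*}
  2\Re(Hv,v_s-v)=q(v_s)-q(v)-q(v_s-v)\le q(v_s)-q(v).
\end{equation*}
It remains to show that the right derivative of $q(v_s)$ at $s=0$ equals
$\mathcal V_X(v)$.

By the chain rule, $(\nabla^bv_s)\circ\Phi_s=e^{-s\mu}W_s$ with
\begin{equation*}
  W_s=(\Phi_s')^{-\top}(\nabla v-sv\nabla\mu)+i(b\circ\Phi_s)v.
\end{equation*}
We have $\Phi_s'=I+sX'+O(s^2)$ and $|e^{-s\mu}|^2\det\Phi_s'=1+O(s^2)$,
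uniformly in $x$. Hence a change of variables gives
\begin{equation*}
  q(v_s)=\int\big[(a\circ\Phi_s)W_s\cdot\overline{W_s}+(c\circ\Phi_s)|v|^2\big]+O(s^2).
\end{equation*}
From $|X|\lesssim|x|$ we get $|\Phi_s(x)|\simeq|x|$ on $\Omega$. Therefore the
difference quotients in $s$ of $a\circ\Phi_s$, $b\circ\Phi_s$, $c\circ\Phi_s$
are $O(1)$, $O(|x|^{-1})$, $O(|x|^{-2})$ respectively. By Hardy's inequality
and dominated convergence we may differentiate under the integral sign.
Now $W_0=\nabla^bv$ and
\begin{equation*}
\begin{split}
  -\partial_sW_s|_{s=0}&=(X')^\top\nabla v+v\nabla\mu-iv(X\cdot\nabla)b\\
  &=(X')^\top\nabla^bv+\tfrac12v\nabla\dv X+iv\,db\,X,
\end{split}
\end{equation*}
so the derivative is \eqref{eq:V}.
\end{proof}

\begin{proposition}[Virial inequality]\label{pro:virial}
Let $X(t,\cdot)$ be admissible for each $t$, and of class $C^1$ in $t$ with
values in $L^\infty$. Then every regular solution satisfies
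\begin{equation}\label{eq:virial}
  \frac d{dt}\int X\cdot j\le\mathcal V_X(u)+\int X_t\cdot j-\int G(u)\dv X.
\end{equation}
\end{proposition}

\begin{proof}
We have $\int X\cdot j=\Im(\Lambda u,u)$. By skew symmetry, for $v,w\in H^1_0$,
\begin{equation*}
  \Im(\Lambda v,v)-\Im(\Lambda w,w)=\Im(\Lambda(v+w),v-w).
\end{equation*}
Hence the derivative in \eqref{eq:virial} exists and equals
\begin{equation*}
  \int X_t\cdot j+2\Im(\Lambda u,u_t)=\int X_t\cdot j-2\Re(Hu+f(u),\Lambda u).
\end{equation*}
Gauge invariance gives $\Re(f(u)\overline{\nabla^bu})=\nabla F(u)$, and
$F(u)\in W^{1,1}_0(\Omega)$. Integrating by parts we get
$2\Re(f(u),\Lambda u)=\int G(u)\dv X$. The claim now follows from
Lemma \ref{lem:rellich}.
\end{proof}

\section{Proof of Theorem \ref{the:1}: the modulated energy estimate}
\label{sec:mod}

\subsection{The derivative of the modulated energy}

Let $X$ be as in Proposition \ref{pro:virial}, with $\dv X\ge0$. Set
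\begin{equation*}
  \beta=\tfrac12a^{-1}X,\qquad\varphi=a\beta\cdot\beta,\qquad D=\nabla^b+i\beta,
\end{equation*}
and define
\begin{equation*}
  Q(t)=\int aDu\cdot\overline{Du}+c|u|^2+2F(u)
  =2E(u)+\int X\cdot j+\int\varphi|u|^2.
\end{equation*}
By the conservation of energy, \eqref{eq:mass}, \eqref{eq:virial} and $G\ge0$,
\begin{equation}\label{eq:Q0}
  \frac{dQ}{dt}\le\mathcal V_X(u)+\int\big[(X_t-2a\nabla\varphi)\cdot j+\varphi_t|u|^2\big].
\end{equation}
We rewrite this in terms of $Du$ and $J=\Im(\bar uDu)$, by means of
\begin{gather*}
  j=J-\beta|u|^2,\qquad\Re(\bar u\nabla^bu)=\Re(\bar uDu),\\
  S\nabla^bu\cdot\overline{\nabla^bu}
  =SDu\cdot\overline{Du}-2S\beta\cdot J+(S\beta\cdot\beta)|u|^2.
\end{gather*}
From $X=2a\beta$ we compute
\begin{equation}\label{eq:ident}
\begin{gathered}
  \varphi_t=X_t\cdot\beta,\qquad
  \partial_\ell\varphi=\partial_\ell X\cdot\beta-(\partial_\ell a)\beta\cdot\beta,\\
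  2S\beta=X'X+2a(X')^\top\beta-2((X\cdot\nabla)a)\beta.
\end{gathered}
\end{equation}
In particular $X\cdot\nabla\varphi=S\beta\cdot\beta$. Since $db$ is
antisymmetric, the coefficient of $|u|^2$ in \eqref{eq:Q0} becomes
\begin{equation*}
  X\cdot\nabla c+(\varphi_t-X_t\cdot\beta)
  +(X\cdot\nabla\varphi-S\beta\cdot\beta)+db\,X\cdot X=X\cdot\nabla c.
\end{equation*}
Again by \eqref{eq:ident}, the coefficient of $J$ is
\begin{equation*}
  X_t+2S\beta-2a\nabla\varphi-2a\,db\,X=X_t+X'X+O(|a'||X|^2+|b'||X|).
\end{equation*}
We have proved that
\begin{equation}\label{eq:Q1}
  \frac{dQ}{dt}\le\int\big[-SDu\cdot\overline{Du}+(X\cdot\nabla c)|u|^2
  +C_n(Y_1+Y_2)|u||Du|\big],
\end{equation}
where
\begin{equation*}
  Y_1=|X''|+|b'||X|,\qquad Y_2=|X_t+X'X|+|a'||X|^2.
\end{equation*}

\subsection{Choice of the field \texorpdfstring{$X$}{X}}

In view of \eqref{eq:Q1}, we need a bounded expanding field which almost
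solves the Burgers equation $X_t+X'X=0$. We take a rarefaction wave in each
coordinate, with the corners smoothed at scale $\sqrt t$.

Let $\Theta(y)=y$ for $y\le0$ and $\Theta(y)=\tanh y$ for $y\ge0$. For
$t\ge1$ let $h(t,s)$ be the odd function of $s$ given by
\begin{equation*}
  h(t,s)=R+t^{-1/2}\Theta(y),\qquad y=t^{-1/2}(s-Rt),\qquad s\ge0.
\end{equation*}
Then $h$ is $C^2$, and $h=s/t$ for $|s|\le Rt$. For $s\ge0$ we have
\begin{equation*}
  h_t+hh_s=t^{-3/2}\big(\Theta\Theta'-\tfrac12\Theta-\tfrac12y\Theta'\big).
\end{equation*}
The bracket vanishes for $y\le0$ and is bounded for $y\ge0$. Thus
\begin{equation}\label{eq:h}
  |h|\le R+1,\qquad0\le h_s\le t^{-1},\qquad|h_{ss}|+|h_t+hh_s|\lesssim t^{-3/2}.
\end{equation}

Using \eqref{eq:decay}, fix $K\ge1$ such that $\omega\subset\{|x|<K\}$ and
\begin{equation}\label{eq:K}
  |x|^3|c'|\le\epsilon\quad\text{for }|x|\ge K.
\end{equation}
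Integrating the bound for $a'$ in \eqref{eq:decay} along rays and along
spheres, we find a constant positive matrix $a_\infty$ with
$|a(x)-a_\infty|\lesssim|x|^{-\delta}$ for $|x|\ge K$. Let $e_1,\dots,e_n$ be an
orthonormal basis of eigenvectors of $a_\infty$. For $t\ge T_0:=2K$ we define
\begin{equation*}
  X(t,x)=\sum_{k=1}^nh(t,x\cdot e_k)\,e_k+\frac{Z(x)}t,
  \qquad Z(x)=\chi(x/K)(a(x)-I)x.
\end{equation*}
For $|x|\le K$ we have $X=a(x)x/t$. Hence $X$ is admissible, by
\eqref{eq:decay} and \eqref{eq:star}.

\subsection{Estimate in the region \texorpdfstring{$|x|\le Rt$}{|x|<Rt}}

Here $X=(x+Z)/t$, and \eqref{eq:small} gives
\begin{equation*}
  |x|^{-1}|Z|+|Z'|+|x||Z''|\le C_n\epsilon.
\end{equation*}
Therefore $|tX'-I|+|tS-2I|\le C_n\epsilon$. For small $\epsilon$ we obtain
$\dv X\ge0$ and
\begin{equation}\label{eq:in}
  S\ge\frac It,\qquad X\cdot\nabla c\le\frac{C_n\epsilon}{t|x|^2},
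  \qquad Y_1\le\frac{C_n\epsilon}{t|x|},\qquad Y_2\le C_Rt^{-1-\delta}.
\end{equation}
The second bound follows from the last condition in \eqref{eq:small} if
$|x|\le K$, and from \eqref{eq:K} if $|x|\ge K$. For the fourth, note that
$X_t+X'X=t^{-2}Z'(x+Z)=O(Kt^{-2})$, while
$|a'||X|^2\lesssim|x|^{1-\delta}t^{-2}\le Rt^{-1-\delta}$.

\subsection{Estimate in the region \texorpdfstring{$|x|\ge Rt$}{|x|>Rt}}

Here $Z=0$, so $X'$ is diagonal in the basis $(e_k)$, with entries in
$[0,t^{-1}]$. Hence $\dv X\ge0$ and $X'a_\infty+a_\infty(X')^\top\ge0$. Moreover
\begin{equation*}
  t^{-1}|a-a_\infty|+|a'|+|b'|+|c'|\lesssim t^{-1-\delta}.
\end{equation*}
Recalling \eqref{eq:h} and $\delta\le\frac12$, we get
\begin{equation}\label{eq:out}
  S\ge-C_Rt^{-1-\delta}I,\qquad|X\cdot\nabla c|+Y_1+Y_2\le C_Rt^{-1-\delta}.
\end{equation}

\subsection{Conclusion of the proof}

We insert \eqref{eq:in} and \eqref{eq:out} in \eqref{eq:Q1}. Since
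$\|Du\|_2\le C_RM$, this gives
\begin{equation*}
  \frac{dQ}{dt}\le-\frac1t\int_{|x|\le Rt}|Du|^2
  +\frac{C_n\epsilon}t\int_{|x|\le Rt}\Big(|Du|^2+\frac{|u|^2}{|x|^2}\Big)
  +C_RM^2t^{-1-\delta}.
\end{equation*}
If $\epsilon\le\epsilon(n)$, inequality \eqref{eq:hardyloc} with $\rho=Rt$ yields
\begin{equation*}
  \frac{dQ}{dt}+\frac1{2t}\int_{|x|\le Rt}|Du|^2\le C_RM^2t^{-1-\delta}.
\end{equation*}
Integrating in time, and using \eqref{eq:coer} and $F\ge0$, we obtain
\eqref{eq:mod}. \qed

\section{Global existence and scattering: proof of Theorem \ref{the:2}}
\label{sec:scat}

For a time interval $I$ we write
\begin{equation*}
  \|u\|_I=\|u\|_{L^p(I;L^r)},\qquad\|g\|_I^*=\|g\|_{L^{p'}(I;L^{r'})}.
\end{equation*}
Solutions on $I$ are taken in $C(I;L^2)\cap L^\infty(I;H^1_0)$, which is
contained in $C(I;L^r)$, and equations hold in $H^{-1}\supset L^{r'}$. Since
$p>2$, assumption \eqref{eq:S}, duality and the Christ--Kiselev lemma
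\cite{CK} give the usual inhomogeneous estimate: if $u_t=i(Hu+g)$ on $I$ and
$s\in I$, then
\begin{equation}\label{eq:inh}
  \sup_I\|u\|_2+\|u\|_I\lesssim\|u(s)\|_2+\|g\|_I^*.
\end{equation}
We have $\gamma-1=(r-p)+(p-2)$ and $\frac1{p'}=\frac{p-2}p+\frac1p$.
Hence H\"older's inequality gives
\begin{equation}\label{eq:holder}
  \big\||v|^{\gamma-1}w\big\|_I^*\le\sup_I\|v\|_r^{r-p}\,\|v\|_I^{p-2}\,\|w\|_I.
\end{equation}
Both exponents $r-p$ and $p-2$ are positive.

\begin{lemma}[Stability]\label{lem:stab}
For every $M$ there is $\eta_0>0$ with the following properties. Let
$s\in I$, and let $u_1,u_2,u,w$ have norm at most $M$ in $L^\infty(I;H^1_0)$.
\begin{enumerate}[label=(\alph*)]
  \item If $\partial_tu_k=i(Hu_k+f(u_k)+g_k)$ and $\|u_k\|_I\le\eta_0$ for
  $k=1,2$, then
  \begin{equation*}
    \sup_I\|u_1-u_2\|_2\lesssim\|u_1(s)-u_2(s)\|_2+\|g_1-g_2\|_I^*.
  \end{equation*}
  If $I$ is bounded, this holds without the smallness of $\|u_k\|_I$, with a
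  constant depending on $M$ and $|I|$.
  \item If $u_t=i(Hu+f(u))$, $w_t=iHw$ and
  $\eta:=\|u(s)-w(s)\|_2+\||w|^\gamma\|_I^*\le\eta_0$, then
  \begin{equation*}
    \sup_I\|u-w\|_2+\|u-w\|_I\lesssim\eta.
  \end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:inh} to $u_1-u_2$. By \eqref{eq:f2} and \eqref{eq:holder},
\begin{equation*}
  \|f(u_1)-f(u_2)\|_I^*\le C_M\eta_0^{p-2}\|u_1-u_2\|_I,
\end{equation*}
and this term is absorbed by the left hand side. A bounded interval can be
split into short intervals $I'$, on which
$\|u_k\|_{I'}\le CM|I'|^{1/p}\le\eta_0$.

(b) Let $d=\|u-w\|_{I'}$, where $I'\subseteq I$ is a compact interval
containing $s$. Since $|f(u)|\lesssim|w|^\gamma+|u-w|^\gamma$, estimates
\eqref{eq:inh} and \eqref{eq:holder} give
\begin{equation*}
  \sup_{I'}\|u-w\|_2+d\le C\eta+C_Md^{p-1}.
\end{equation*}
Here $p-1>1$, while $d$ depends continuously on $I'$ and vanishes for
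$I'=\{s\}$. If $\eta_0$ is small, it follows that $d\le2C\eta$ for all $I'$,
and this gives the claim.
\end{proof}

\begin{proposition}[Global existence]\label{pro:global}
For each $u_0\in H^1_0$ problem \eqref{eq:main} has a unique solution
$u\in C(\R;H^1_0)$. It has constant mass and energy, and it satisfies
\eqref{eq:mod} and the time integrated form of \eqref{eq:mass}.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:stab}(a). For $m\ge1$ let $f_m(z)=f(z)$
if $|z|\le m$, and $f_m(z)=f(m)z/m$ otherwise. Then $f_m$ is globally
Lipschitz. It satisfies \eqref{eq:f1}, because $f(m)\ge0$ and $G_m(z)=G(m)$
for $|z|\ge m$. Moreover
\begin{equation}\label{eq:trunc}
  \|f_m(v)-f(v)\|_{r'}^{r'}+\|F_m(v)-F(v)\|_1
  \lesssim\int_{|v|>m}|v|^r\le m^{r-2^*}\|v\|_{2^*}^{2^*},
\end{equation}
which tends to $0$ uniformly on bounded subsets of $H^1_0$.

An equation $u_t=i(Hu+N(u))$ with $N$ globally Lipschitz on $L^2$ has, for
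data in $D(H)$, a solution in $C^1(\R;L^2)\cap C(\R;D(H))$; see
\cite[Section 4.3]{CH}. Let $u_m$ be the regular solution with nonlinearity
$f_m$ and datum $(1+H/m)^{-1}u_0$. These data tend to $u_0$ in $H^1_0$, so the
conserved energies of the $u_m$ tend to $E(u_0)$. In particular $(u_m)$ is
bounded in $L^\infty(\R;H^1_0)$.

Apply Lemma \ref{lem:stab}(a) with $g_m=f_m(u_m)-f(u_m)$. By
\eqref{eq:trunc}, $u_m$ converges in $L^2$, hence in $L^r$, locally uniformly
in time. The limit $u$ solves \eqref{eq:main} and has constant mass, and
$\int F_m(u_m(t))\to\int F(u(t))$. Weak lower semicontinuity of $q$ gives
$E(u(t))\le E(u_0)$. Restarting from time $t$ and using uniqueness, we get
the opposite inequality.

It follows that $q(u(t))$ is continuous in $t$ and that
$q(u_m(t))\to q(u(t))$. Hence $u\in C(\R;H^1_0)$, and $u_m(t)\to u(t)$
strongly in $H^1_0$ for each $t$. By dominated convergence, \eqref{eq:mod} and
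the integrated form of \eqref{eq:mass} pass to the limit, with $M$ a common
bound for the $H^1$ norms of the $u_m$.
\end{proof}

We come to the main step.

\begin{proposition}\label{pro:key}
Every solution $u\in C(\R;H^1_0)$ of \eqref{eq:main} satisfies
$\|u\|_{[0,\infty)}<\infty$.
\end{proposition}

\begin{proof}
Let $R\ge1$, to be fixed at the end. Since $\int^\infty ds/s=\infty$, estimate
\eqref{eq:mod} provides times $T_k\to\infty$ such that
\begin{equation}\label{eq:good}
  \int_{|x|\le RT_k}|Du(T_k)|^2\,dx\to0.
\end{equation}
Define
\begin{equation*}
  \chi_k(x)=\chi\Big(\frac{2x}{RT_k}\Big),\qquad
  w_k(t)=e^{i(t-T_k)H}\big(\chi_ku(T_k)\big).
\end{equation*}
The norms of $u$ and $w_k$ in $L^\infty(\R;H^1_0)$ are bounded by a constant
$M$ independent of $R$ and $k$.

By \eqref{eq:good} and $|\nabla\chi_k|\lesssim1/(RT_k)$ we have
$\|Dw_k(T_k)\|_2\to0$. We now apply \eqref{eq:mod} a second time, to $w_k$ and
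with $f\equiv0$. Together with \eqref{eq:hardy}, it gives
\begin{equation*}
  \sup_{t\ge T_k}\|w_k(t)\|_{2^*}^2\lesssim\sup_{t\ge T_k}\|Dw_k(t)\|_2^2
  \lesssim\|Dw_k(T_k)\|_2^2+C_RM^2T_k^{-\delta}\to0.
\end{equation*}
Interpolating with the $L^2$ bound we get $\sup_{t\ge T_k}\|w_k(t)\|_r\to0$.
Since $\|w_k\|_\R\lesssim M$ by \eqref{eq:S}, inequality \eqref{eq:holder} implies
\begin{equation}\label{eq:k1}
  \big\||w_k|^\gamma\big\|^*_{[T_k,\infty)}\to0.
\end{equation}
Next we integrate \eqref{eq:mass} over $[0,T_k]$ with $\varphi=(1-\chi_k)^2$.
This gives
\begin{equation}\label{eq:k2}
  \|u(T_k)-w_k(T_k)\|_2^2\le\|(1-\chi_k)u_0\|_2^2+\frac{CM^2}R
  =o(1)+\frac{CM^2}R,
\end{equation}
with $C$ independent of $R$ and $k$.

Fix $R$ so large that $CM^2/R<\eta_0^2$, where $\eta_0=\eta_0(M)$. By
\eqref{eq:k1} and \eqref{eq:k2}, for large $k$ Lemma \ref{lem:stab}(b) applies
to $u$ and $w_k$ on $[T_k,\infty)$. Thus $\|u\|_{[T_k,\infty)}<\infty$.
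The norm on $[0,T_k]$ is finite by Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:2}]
The function $\bar u(-t)$ solves \eqref{eq:main} with $-b$ in place of $b$, and
the assumptions are unchanged. It is therefore enough to consider $t\to+\infty$.

\emph{Uniqueness.} Suppose that two solutions satisfy
$\|u_1(t)-u_2(t)\|_2\to0$. By Proposition \ref{pro:key}, Lemma
\ref{lem:stab}(a) applies on $[T,\infty)$ for large $T$. Letting $s\to\infty$
there, we get $u_1=u_2$ on $[T,\infty)$, and hence on $\R$. The uniqueness of
$u_+$ in (ii) is clear, since $e^{itH}$ is unitary.

\emph{Existence in} (i). Let $w(t)=e^{itH}u_+$. By \eqref{eq:S} there are times
$t_k\uparrow\infty$ with $\|w(t_k)\|_r\to0$. By \eqref{eq:holder},
$\eta(T):=\||w|^\gamma\|^*_{[T,\infty)}\to0$ as $T\to\infty$. Let $u_k$ be the
global solution with $u_k(t_k)=w(t_k)$. Then
\begin{equation}\label{eq:Ek}
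  2E(u_k)\to q(u_+),
\end{equation}
so $(u_k)$ is bounded in $L^\infty(\R;H^1_0)$. For large $T$ and $t_k\ge T$,
Lemma \ref{lem:stab}(b) gives
\begin{equation}\label{eq:wave}
  \sup_{t\ge T}\|u_k(t)-w(t)\|_2+\|u_k-w\|_{[T,\infty)}\lesssim\eta(T).
\end{equation}
In particular we can fix $T_1$ such that $\|u_k\|_{[T_1,\infty)}\le\eta_0$
whenever $t_k\ge T_1$. For such $k$ and for $\ell\ge k$, Lemma
\ref{lem:stab}(a) and \eqref{eq:wave} yield
\begin{equation*}
  \|u_k(T_1)-u_\ell(T_1)\|_2\lesssim\|w(t_k)-u_\ell(t_k)\|_2\lesssim\eta(t_k).
\end{equation*}
Thus $u_k(T_1)$ converges in $L^2\cap L^r$ and weakly in $H^1_0$. Let $u$ be the
global solution whose value at $T_1$ is the limit. By Lemma
\ref{lem:stab}(a), $u_k(t)\to u(t)$ in $L^2$ for each $t$. Hence
\eqref{eq:wave} shows that $e^{-itH}u(t)\to u_+$ in $L^2$, and therefore weakly
in $H^1_0$. On the other hand, by $F\ge0$ and \eqref{eq:Ek},
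\begin{equation*}
  q(e^{-itH}u(t))=q(u(t))\le2E(u)\le\liminf_k2E(u_k)=q(u_+).
\end{equation*}
The convergence is therefore strong in $H^1_0$, which is \eqref{eq:scat}.

\emph{Existence in} (ii). By Proposition \ref{pro:key} and \eqref{eq:holder} we
have $\|f(u)\|^*_{[0,\infty)}<\infty$. By \eqref{eq:inh},
\begin{equation*}
  \|e^{-itH}u(t)-e^{-isH}u(s)\|_2\lesssim\|f(u)\|^*_{[s,t]}\to0
  \quad\text{as }s,t\to\infty.
\end{equation*}
So $e^{-itH}u(t)$ has a limit $u_+$ in $L^2$, and $u_+\in H^1_0$ because $u$ is
bounded in $H^1_0$. Part (i) provides a solution which satisfies
\eqref{eq:scat} for this $u_+$. By the uniqueness step, that solution is $u$.
\end{proof}

\section{Strichartz estimates: proof of Theorem \ref{the:3}}\label{sec:str}

In this section $\Omega=\R^n$ and the assumptions of Theorem \ref{the:3} are in
force. We use the following case of \cite[Theorem 4 and Remarks 6, 7]{Ta}; see
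also \cite{MMT}. The hypothesis in \cite{Ta} is that the suprema of the weighted
coefficients over dyadic shells have a small sum. This is ensured by the
factor $\epsilon\bra x^{-\delta}$ in \eqref{eq:ab}.

\begin{theorem}[Tataru]\label{the:tataru}
Let $n\ge3$, assume \eqref{eq:ab} with $\epsilon\le\epsilon(n,\delta)$, and let
$H_0=-\nabla^b\cdot a\nabla^b$. If $u_t=i(H_0u+g)$ on an interval $I\ni0$, then
\begin{equation*}
  \|u\|_{L^2(I;L^{2^*})}\le C_1\Big(\|u(0)\|_2+\|g\|_{L^2(I;L^{\frac{2n}{n+2}})}\Big),
\end{equation*}
with $C_1$ independent of $I$.
\end{theorem}

As in \cite{RSch,CD}, we treat $cu$ as a source term. For this purpose a decay
estimate on compact sets is enough. It follows from Proposition
\ref{pro:virial} with a weight of Morawetz type, combined with an interpolation
argument of the kind used in \cite{BGT}.

\begin{lemma}\label{lem:loc}
For each $\zeta\in C_c^\infty(\R^n)$ we have
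$\|\zeta e^{itH}v\|_{L^2(\R;L^2)}\le C_\zeta\|v\|_2$.
\end{lemma}

\begin{proof}
The function $\psi_s=(s^2+|x|^2)^{1/2}$ has Hessian
$\psi_s''\ge s^2\psi_s^{-3}I$, and
\begin{equation*}
  -\Delta^2\psi_s=\frac{(n-1)(n-3)}{\psi_s^3}+\frac{6(n-3)s^2}{\psi_s^5}
  +\frac{15s^4}{\psi_s^7}\ge\frac{15s^4}{\psi_s^7}.
\end{equation*}
Let $\psi=\int_1^\infty(\psi_s-s)s^{-1-\delta}ds$. Keeping only the range
$s\ge\bra x$ in the lower bounds, we find
\begin{equation*}
  \psi''\gtrsim\bra x^{-1-\delta}I,\qquad-\Delta^2\psi\gtrsim\bra x^{-3-\delta},
  \qquad|\partial^\alpha\psi|\lesssim\bra x^{1-|\alpha|}\quad(1\le|\alpha|\le4).
\end{equation*}
Moreover $\nabla\psi=\kappa(x)x$ with $0<\kappa\lesssim\bra x^{-1}$. The field
$X=a\nabla\psi$ is admissible, and by \eqref{eq:ab} and \eqref{eq:c}
\begin{gather*}
  |S-2\psi''|\lesssim\epsilon\bra x^{-1-\delta},\qquad
  |a\nabla\dv X-\nabla\Delta\psi|+|db\,X|\lesssim\epsilon\bra x^{-2-\delta},\\
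  X\cdot\nabla c\lesssim\epsilon|x|^{-2}\bra x^{-1-\delta}.
\end{gather*}
All these constants depend only on $n$ and $\delta$. Put
\begin{equation*}
  \mathcal N(v)=\int\bra x^{-1-\delta}|\nabla^bv|^2+\bra x^{-3-\delta}|v|^2.
\end{equation*}
Applying \eqref{eq:hardy} to $\bra x^{-(1+\delta)/2}v$, we get
$\int|x|^{-2}\bra x^{-1-\delta}|v|^2\lesssim\mathcal N(v)$. After one integration
by parts in \eqref{eq:V} we conclude that, for small $\epsilon$,
\begin{equation*}
  -\mathcal V_X(v)\ge\int\big[2\psi''\nabla^bv\cdot\overline{\nabla^bv}
  -\tfrac12\Delta^2\psi\,|v|^2\big]-C\epsilon\,\mathcal N(v)\gtrsim\mathcal N(v).
\end{equation*}
Now integrate \eqref{eq:virial} in time, with $f\equiv0$ and $u=e^{itH}v$,
$v\in D(H)$. Since $|\int X\cdot j|\lesssim\|v\|_{H^1}^2$, we obtain
$\int_\R\mathcal N(e^{itH}v)\,dt\lesssim\|v\|_{H^1}^2$. By density,
\begin{equation}\label{eq:H1}
  \|\zeta e^{itH}v\|_{L^2(\R;H^1)}\le C_\zeta\|v\|_{H^1}
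  \quad\text{for all }v\in H^1.
\end{equation}

The isomorphism $1+H:H^1\to H^{-1}$ is a local operator and commutes with the
flow. If $\tilde\zeta\in C_c^\infty$ equals $1$ near the support of $\zeta$, then
\begin{equation*}
  \zeta e^{itH}v=\zeta(1+H)\tilde\zeta\,e^{itH}(1+H)^{-1}v.
\end{equation*}
Hence \eqref{eq:H1} also holds with $H^{-1}$ in place of $H^1$ on both sides.
Complex interpolation between the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:3}]
Write $c=c_1+c_2$, where $c_1\in C_c^\infty(\R^n)$ and
$C_1\|c_2\|_{n/2}\le\frac12$. Choose $\zeta\in C_c^\infty$ equal to $1$ on the
support of $c_1$. For $v\in H^1$, the function $u=e^{itH}v$ solves
$u_t=i(H_0u+cu)$. On a bounded interval $I\ni0$, Theorem \ref{the:tataru} and
H\"older's inequality give
\begin{equation*}
  \|u\|_{L^2(I;L^{2^*})}\le C_1\|v\|_2+C_1\|c_1\|_n\|\zeta u\|_{L^2(I;L^2)}
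  +\tfrac12\|u\|_{L^2(I;L^{2^*})}.
\end{equation*}
The last term is finite by Sobolev embedding, so it can be absorbed. By Lemma
\ref{lem:loc} and density, $\|e^{itH}v\|_{L^2(\R;L^{2^*})}\lesssim\|v\|_2$ for all
$v\in L^2$. Interpolating with the conservation of the $L^2$ norm we obtain
\eqref{eq:S}, and Theorem \ref{the:2} applies.
\end{proof}

\end{document}
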